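\documentclass[reqno,10pt]{amsart}

\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\ed}{{\epsilon,\delta}}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[A short proof of the two-parameter relaxation limit]
{A short proof of the Navier-Stokes limit for a two-parameter hyperbolic relaxation system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Huang, Rohde and Zhang proved that a hyperbolic system combining stress relaxation with
artificial compressibility converges to the incompressible Navier-Stokes equations on the torus.
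They estimated velocity and pressure for initial velocity perturbations of vanishing amplitude,
and the velocity for perturbations of order one. We derive all five of their theorems from the
basic energy inequality of the system, applied to the error and to its time derivative.
The proof uses no intermediate system, vorticity equation or modulated energy, and it is the same
in two and three dimensions. Several of the original hypotheses turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $(p,u)$ be a smooth solution of the incompressible Navier-Stokes equations, written in the form
\begin{equation}\label{eq:ns}
  \dive u=0,\qquad \partial_tu+\dive U+\nabla p=0,\qquad U=u\otimes u-\nabla u,
\end{equation}
on $[0,T_0]\times\T^d$. Here $\T^d=\mathbb R^d/\mathbb Z^d$, $d\in\{2,3\}$, $T_0\in(0,\infty]$,
and $p$ has zero spatial mean. Huang, Rohde, Yong and Zhang \cite{HRYZ} proposed to approximate
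\eqref{eq:ns} by the hyperbolic system
\begin{equation}\label{eq:relax}
\left\{\
\begin{aligned}
  &\epsilon\partial_tp^\ed+\dive u^\ed=0,\\
  &\partial_tu^\ed+\dive U^\ed+\nabla p^\ed=0,\\
  &\delta\partial_tU^\ed+\nabla u^\ed+U^\ed=u^\ed\otimes u^\ed,
\end{aligned}
\right.
\end{equation}
with small parameters $\epsilon,\delta>0$. The first equation is the artificial compressibility of
Chorin \cite{Chorin} and Temam \cite{Temam}. The third is a relaxation of Jin-Xin type \cite{JX}.
For $\epsilon=0$ its limit was justified by Brenier, Natalini and Puel \cite{BNP} with a
modulated energy; see also \cite{Hachicha,PR}.

The joint limit $\epsilon,\delta\to0$ was established in \cite{HRYZ} on $\T^2$, for initial velocity
perturbations of vanishing amplitude. Huang, Rohde and Zhang \cite{HRZ} extended this to $\T^3$, and
also treated perturbations of order one in $L^\infty$. Their pressure estimate passes through an
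intermediate affine system, a third-order equation for its pressure and a separate estimate for its
vorticity. Their three theorems on order-one perturbations are proved by three bootstrap arguments,
which couple an energy of the kind used in \cite{BNP} for the vorticity with estimates for the
divergence.

Two later papers of Wang and Lin study the error that remains after the linear response is
subtracted. The first \cite{WL1} takes the two-dimensional theorem of \cite{HRZ} as an input.
The second \cite{WL2} contains an independent stability theorem on $\T^3$, proved with a Fourier
compensator adapted to longitudinal and transverse modes. It allows larger data than we do, but
requires $\epsilon/\delta$ to stay in a compact subset of $(0,\infty)$. It therefore does not
contain the theorems of \cite{HRZ}, in each of which $\epsilon/\delta$ may tend to zero.

The aim of this note is to prove those theorems by one elementary argument. The main difficulty is
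that the energy inequality of \eqref{eq:relax} dissipates only the stress error $V$, whereas
order-one perturbations require dissipation of the velocity error $v$. However, the system has
constant coefficients, so the same inequality applied to the time derivative dissipates
$\partial_tV$. The third equation, read as
\[
  \nabla v=-V-\delta\partial_tV+\text{source},
\]
then bounds $v$ in $L^2(0,T;H^2)$, with no relation between $\epsilon$ and $\delta$. This makes
$\int_0^T\|v\|_{H^1}\|v\|_{H^2}\,dt$ small, and that integral is the only quantity we bootstrap.
For the pressure it is enough to change the reference solution by $\mathcal O(\epsilon)$, so that
it solves the first two equations of \eqref{eq:relax} exactly.

The individual tools are known. The energy inequality and the subtraction of an exponential initial
layer are used in \cite{HRZ}. So are energies of time derivatives, which serve there to bound
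$\dive u^\ed$, as in the theory of the low Mach number limit \cite{KM}. The correction
$-\epsilon\nabla\Delta^{-1}\partial_tp$ of the velocity appears in \cite[(45)]{WL2}, for $\epsilon$
comparable to $\delta$. Recovering spatial derivatives from the equations, once time derivatives
are controlled, is familiar from the damped Euler equations \cite{STW}. Our contribution is the
observation that this last device replaces the whole vorticity analysis, uniformly in both
parameters.

Section~\ref{sec:main} states the results and proves the estimate common to both regimes.
Section~\ref{sec:small} treats perturbations of vanishing amplitude and Section~\ref{sec:large}
those of order one. Section~\ref{sec:concl} concludes.

\textbf{Notations.} We put $\sigma=\epsilon+\delta$ and assume $\sigma\le1$. The $H^k(\T^d)$-norm is
given by $\|f\|_k^2=\langle(1-\Delta)^kf,f\rangle_{L^2}$, so that
\begin{equation}\label{eq:norms}
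  \|f\|_{k+1}^2=\|f\|_k^2+\|\nabla f\|_k^2,\qquad \|f\|_1^2\le\|f\|_0\|f\|_2 .
\end{equation}
We abbreviate $\|f\|_*=\|f\|_0+\sqrt\delta\,\|f\|_1$. Our conventions are
$(\nabla u)_{ij}=\partial_ju_i$ and $(\dive U)_i=\sum_j\partial_jU_{ij}$. No constant depends on
$\epsilon$ or $\delta$.

\section{Main results}\label{sec:main}

We fix the solution $(p,u,U)$ of \eqref{eq:ns}, with initial value $(p_0,u_0,U_0)$. Each of its
space-time derivatives is taken to be bounded. For $T_0=\infty$ this is no restriction, since a
global smooth periodic solution tends to its mean in every Sobolev norm \cite{FS}.
Let $(p^\ed,u^\ed,U^\ed)$ be the maximal smooth solution of \eqref{eq:relax}, defined on
$[0,T_\ed)$, with smooth data $(p_0^\ed,u_0^\ed,U_0^\ed)$. We measure the initial discrepancies
\[
  \pi=p_0^\ed-p_0,\qquad w=u_0^\ed-u_0,\qquad \Pi=U_0^\ed-U_0
\]
by the numbers $A_0\le A_1\le A_2$, where
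\begin{align*}
  A_0&=\sqrt\epsilon\,\|\pi\|_0+\|w\|_0+\delta\|\Pi\|_1+\sigma,\\
  A_k&=\sqrt\epsilon\,\|\pi\|_k+\|w\|_k+\sqrt\delta\,\|\Pi\|_k+\sigma\qquad(k=1,2).
\end{align*}
All statements hold for both $d=2$ and $d=3$. In each regime we give one stability theorem,
followed by the results of \cite{HRZ} as a corollary.

\subsection{Initial velocity perturbations of vanishing amplitude}

\begin{theorem}\label{thm:small}
There is a constant $K\ge1$, depending only on $(p,u)$, with the following property. If
$T\in(0,T_0]$ is finite and $A_1A_2\le e^{-K(1+T)}$, then $T_\ed>T$ and, on $[0,T]$,
\begin{equation}\label{eq:small}
  \|u^\ed-u\|_k+\sqrt\epsilon\,\|p^\ed-p\|_k\le e^{K(1+T)}A_k,\qquad k=0,1,2.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:small}
Suppose that one of the following holds, with $a$ and $C_0$ independent of $\epsilon$ and $\delta$.
\begin{enumerate}[label=\textup{(\alph*)}]
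\item $0\le a<2$, and with $j=1$,
\begin{equation}\label{eq:hypsmall}
  \|w\|_j^2+\sigma^a\|\nabla^2w\|_0^2\le C_0\sigma,\qquad
  \|(p_0^\ed,U_0^\ed)\|_j^2+\sigma^a\|\nabla^2(p_0^\ed,U_0^\ed)\|_0^2\le C_0 .
\end{equation}
\item $0\le a<4/3$, and \eqref{eq:hypsmall} holds with $j=0$.
\item $0\le a<1$, and
\[
  \|w\|_1+\sqrt\epsilon\,\|\pi\|_1+\sqrt\delta\,\|\Pi\|_1\le C_0\sigma,\qquad
  \|\nabla^2(u_0^\ed,\sqrt\epsilon\,p_0^\ed,\sqrt\delta\,U_0^\ed)\|_0\le C_0\sigma^{-a}.
\]
\end{enumerate}
Let $T\in(0,T_0]$ be finite. For sufficiently small $\sigma$ we have $T_\ed>T$, and on $[0,T]$ we
have $\|u^\ed\|_{L^\infty}\le C_T$ together with
\begin{alignat*}{2}
  \|u^\ed-u\|_j^2&\le C_T\sigma &\qquad&\text{in cases \textup{(a)} and \textup{(b)}},\\
  \|u^\ed-u\|_1+\sqrt\epsilon\,\|p^\ed-p\|_1&\le C_T\sigma &&\text{in case \textup{(c)}}.
\end{alignat*}
Here $C_T$ depends only on $C_0$, $T$ and $(p,u)$. In particular, in case \textup{(c)},
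$p^\ed\to p$ in $L^\infty(0,T;H^1)$ if $\epsilon\to0$ and $\delta=o(\sqrt\epsilon)$.
If $T_0=\infty$, then for sufficiently small $\sigma$
\begin{equation}\label{eq:life}
  T_\ed\ge\frac{\kappa}{2K}\,|\log\sigma|,
\end{equation}
where $\kappa=1-a/2$, $1-3a/4$ and $1-a$ in the three cases, respectively.
\end{corollary}

\begin{remark}
For $d=3$, cases (a), (b) and (c) give Theorem~2.1, Corollary~2.3 and Theorem~2.5 of \cite{HRZ}.
The last of these also assumes $\delta\le C_0\sqrt\epsilon$ and a further bound on
$\nabla\dive u_0^\ed$, $\nabla^2p_0^\ed$ and $\nabla\dive U_0^\ed$. We need neither assumption.
One constant differs. The lifespan bound in \cite[Corollary~2.3]{HRZ} is printed with the factor
$2-a$, while \eqref{eq:life} has $2\kappa=2-3a/2$, as does the proof given there. We obtain the
printed form only with a prefactor that depends on $a$.
\end{remark}

\subsection{Initial velocity perturbations of order one}

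Here the data are measured by
\[
  B=A_1+\sqrt\delta\,\|w\|_2+\sqrt\delta\,\|\nabla\pi+\dive\Pi\|_*
    +\sqrt{\delta/\epsilon}\,\|\dive w\|_* .
\]

\begin{theorem}\label{thm:large}
Let $T\in(0,T_0]$ be finite and let $M\ge1$. There are constants $\eta,C>0$, depending only on
$M$, $T$ and $(p,u)$, with the following property. If $B\le M$ and $A_0\le\eta$, then $T_\ed>T$
and, on $[0,T]$,
\begin{gather}
  \|u^\ed-u\|_0\le CA_0,\label{eq:large0}\\
  \|u^\ed-u\|_1+\sqrt\delta\,\|u^\ed-u\|_2+\sqrt{\delta/\epsilon}\,\|\dive u^\ed\|_*\le CB.
  \label{eq:large1}
\end{gather}
\end{theorem}

\begin{corollary}\label{cor:large}
Let $T\in(0,T_0]$ be finite. Suppose that $\epsilon\le C_0\delta$ and
\begin{subequations}\label{eq:hyplarge}
\begin{align}
  \|w\|_0^2&\le C_0\delta^{\gamma},\label{eq:h1}\\
  \|\curl w\|_0^2+\delta\|\curl w\|_1^2&\le C_0\delta^{\theta},\label{eq:h2}\\
  \|\dive u_0^\ed\|_0^2+\delta\|\dive u_0^\ed\|_1^2&\le C_0\epsilon\delta^{\theta-1},\label{eq:h3}\\
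  \|p_0^\ed\|_1^2+\delta\|p_0^\ed\|_2^2+\|U_0^\ed\|_1^2+\delta\|\dive U_0^\ed\|_1^2
  &\le C_0\delta^{\theta-1},\label{eq:h4}
\end{align}
\end{subequations}
with $C_0$ independent of $\epsilon$ and $\delta$, in one of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\theta=1/2$, $\gamma=3/2$ and $\epsilon\le C_0\delta^2$;
\item $\theta=\gamma=1/2$;
\item $\theta=0$, $\gamma=1$ and $\epsilon\|p_0^\ed\|_0^2\le C_0\delta$.
\end{enumerate}
Then for sufficiently small $\delta$ we have $T_\ed>T$ and, on $[0,T]$,
\begin{align*}
  \|u^\ed-u\|_0^2&\le C\delta^{\gamma},\\
  \|\curl(u^\ed-u)\|_0^2+\delta\|\curl(u^\ed-u)\|_1^2&\le C\delta^{\theta},\\
  \|\dive u^\ed\|_0^2+\delta\|\dive u^\ed\|_1^2&\le C\epsilon\delta^{\theta-1},
\end{align*}
where $C$ depends only on $C_0$, $T$ and $(p,u)$.
\end{corollary}

\begin{remark}
Cases (i) and (ii) with $d=3$, and case (iii) with $d=2$, give Theorems~2.6, 2.7 and 2.8 of
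\cite{HRZ}. The last is phrased with $\curl u^\ed$ in place of $\curl(u^\ed-u)$, which only changes
the constants when $\theta=0$. In (ii) and (iii), that paper requires $\epsilon\le\mu_*\delta$
with a small $\mu_*$; here any constant will do.

Theorem~\ref{thm:large} also admits unbounded amplitudes. On $\T^3$, take $\pi=0$, $\Pi=0$ and the
periodization of $w=\delta^{-1/4}\psi(x/\sqrt\delta)$, where $\psi$ is smooth, compactly supported
and divergence-free. Then $B=\mathcal O(1)$ and $A_0=\mathcal O(\sqrt\delta+\epsilon)$.
\end{remark}

\subsection{Preliminaries}

In this subsection $C$ depends at most on $(p,u)$, and in particular not on time. We use the
Sobolev and Agmon inequalities \cite[Chapters~4 and~5]{AF}
\begin{equation}\label{eq:agmon}
  \|f\|_{L^6}\le C\|f\|_1,\qquad
  \|f\|_{L^\infty}+\|\nabla f\|_{L^3}\le C\|f\|_1^{1/2}\|f\|_2^{1/2}
\end{equation}
on $\T^3$. They hold on $\T^2$ too, as one sees by adding a dummy variable. With H\"older's
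inequality they give
\begin{equation}\label{eq:product}
  \|fg\|_k\le C\|f\|_1^{1/2}\|f\|_2^{1/2}\|g\|_k,\qquad k=0,1.
\end{equation}

All our energy estimates concern triples $W=(q,v,V)$ that solve the linear system
\begin{equation}\label{eq:lin}
  \epsilon\partial_tq+\dive v=0,\qquad
  \partial_tv+\dive V+\nabla q=0,\qquad
  \delta\partial_tV+\nabla v+V=G .
\end{equation}
Write $|W|_k^2=\epsilon\|q\|_k^2+\|v\|_k^2+\delta\|V\|_k^2$.

\begin{lemma}\label{lem:energy}
Every smooth solution of \eqref{eq:lin} satisfies, for each integer $k\ge0$,
\begin{equation}\label{eq:E}
  |W(t)|_k^2+\int_0^t\|V\|_k^2\,ds\le|W(0)|_k^2+\int_0^t\|G\|_k^2\,ds .
\end{equation}
Moreover,
\begin{equation}\label{eq:L}
  \epsilon\|q(t)\|_0^2+\|v(t)\|_0^2\le
  e\Big(\epsilon\|q(0)\|_0^2+\|v(0)\|_0^2+\delta^2\|\dive V(0)\|_0^2+\int_0^t\|G\|_0^2\,ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
Take the $H^k$ inner product of \eqref{eq:lin} with $W$. The terms with spatial derivatives cancel
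in pairs, which leaves
$\frac{d}{dt}|W|_k^2=2\langle G,V\rangle_{H^k}-2\|V\|_k^2\le\|G\|_k^2-\|V\|_k^2$.
This is \eqref{eq:E}.

The triple $\widetilde W=(q,v,V-e^{-t/\delta}V(0))$ solves \eqref{eq:lin} with
$-e^{-t/\delta}\dive V(0)$ added to the right side of the second equation. Put
$y=|\widetilde W|_0^2+\delta^2\|\dive V(0)\|_0^2$. The same computation gives
\[
  y'\le\|G\|_0^2+2e^{-t/\delta}\|\dive V(0)\|_0\|v\|_0\le\|G\|_0^2+\delta^{-1}e^{-t/\delta}y .
\]
Since $\int_0^\infty\delta^{-1}e^{-t/\delta}\,dt=1$, Gronwall's inequality yields \eqref{eq:L}.
\end{proof}

For fixed parameters, \eqref{eq:relax} is a semilinear symmetric hyperbolic system. By the local
theory \cite{Kato,Majda}, it has a unique maximal smooth solution, and some Sobolev norm of this
solution is unbounded if $T_\ed<\infty$. Apply \eqref{eq:E} to the solution itself, with
$G=u^\ed\otimes u^\ed$, and use Moser's inequality
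$\|f\otimes f\|_k\le C_k\|f\|_{L^\infty}\|f\|_k$ \cite[Proposition~2.1]{Majda}. Gronwall's
inequality then shows that
\begin{equation}\label{eq:cont}
  T_\ed<\infty\quad\Longrightarrow\quad\sup_{t<T_\ed}\|u^\ed(t)\|_{L^\infty}=\infty .
\end{equation}

Next we put the error in the form \eqref{eq:lin}. Let $\phi$ be the mean-zero solution of
$\Delta\phi=\partial_tp$, which exists because $p$ has zero mean, and set
\[
  \bar u=u-\epsilon\nabla\phi,\qquad \bar U=U+\epsilon(\partial_t\phi)I .
\]
By \eqref{eq:ns}, the triple $(p,\bar u,\bar U)$ solves the first two equations of
\eqref{eq:relax} exactly. Its residual in the third is
\[
  R=\delta\partial_t\bar U+\nabla\bar u+\bar U-\bar u\otimes\bar u
   =\delta\partial_t\bar U+\epsilon\big((\partial_t\phi)I-\nabla^2\phi\big)
    +u\otimes u-\bar u\otimes\bar u ,
\]
so $\|R\|_2+\|\partial_tR\|_1\le C\sigma$. From now on
\[
  W=(q,v,V)=(p^\ed-p,\ u^\ed-\bar u,\ U^\ed-\bar U),\qquad m=\|v\|_1^{1/2}\|v\|_2^{1/2}.
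\]
Then $W$ solves \eqref{eq:lin} with
\begin{equation}\label{eq:G}
  G=\bar u\otimes v+v\otimes\bar u+v\otimes v-R,\qquad
  W(0)=\big(\pi,\ w+\epsilon\nabla\phi(0),\ \Pi-\epsilon\partial_t\phi(0)I\big).
\end{equation}
Applying \eqref{eq:product} to $v\otimes v$ and to its first derivatives in $x$ and $t$, we get
\begin{alignat}{2}
  \|G\|_k&\le C(1+m)\|v\|_k+C\sigma,&\qquad k&=0,1,2,\label{eq:Gest}\\
  \|\partial_tG\|_k&\le C(1+m)\|\partial_tv\|_k+C\|v\|_k+C\sigma,& k&=0,1.\label{eq:Gtest}
\end{alignat}

Given a finite $T\in(0,T_0]$, we call $\tau\in(0,T]$ \emph{admissible} if
\[
  \tau<T_\ed\qquad\text{and}\qquad\Lambda(\tau):=\int_0^\tau m^2\,dt\le1 .
\]

\begin{proposition}\label{prop:apriori}
There is a constant $K_0$, depending only on $(p,u)$, such that for every admissible $\tau$ and
$t\in[0,\tau]$,
\begin{align}
  \epsilon\|q(t)\|_k^2+\|v(t)\|_k^2&\le e^{K_0(1+T)}A_k^2,\qquad k=0,1,2,\label{eq:ap1}\\
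  \delta\|V(t)\|_1^2+\int_0^t\|V\|_1^2\,ds&\le e^{K_0(1+T)}A_1^2 .\label{eq:ap2}
\end{align}
If $\Lambda(\tau)\le1/2$ for every admissible $\tau$, then $T$ is admissible.
\end{proposition}

\begin{proof}
Let $Y_0=\epsilon\|q\|_0^2+\|v\|_0^2$, and for $k=1,2$ let $Y_k$ be the left side of \eqref{eq:E}.
Use \eqref{eq:L} for $k=0$ and \eqref{eq:E} for $k=1,2$. By \eqref{eq:G} and \eqref{eq:Gest},
\[
  Y_k(t)\le C(1+T)A_k^2+C\int_0^t(1+m^2)Y_k\,ds .
\]
Since $\int_0^\tau(1+m^2)\,dt\le T+1$, Gronwall's inequality gives \eqref{eq:ap1} and
\eqref{eq:ap2}.

All small times are admissible; let $\tau_*$ be the supremum of the admissible times. By
\eqref{eq:ap1} with $k=2$, the norm $\|u^\ed\|_{L^\infty}$ is bounded on $[0,\tau_*)$. Hence
$\tau_*<T_\ed$ by \eqref{eq:cont}. If $\Lambda\le1/2$ at all admissible times, then
$\Lambda(\tau_*)\le1/2$ by continuity. Thus $\tau_*$ is admissible, and $\tau_*=T$, because
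otherwise a slightly later time would be admissible as well.
\end{proof}

\section{Initial velocity perturbations of vanishing amplitude}\label{sec:small}

\subsection{Proof of Theorem~\ref{thm:small}}

Take $K\ge K_0+1$. For admissible $\tau$, estimate \eqref{eq:ap1} gives
\[
  \Lambda(\tau)\le Te^{K_0(1+T)}A_1A_2\le Te^{-(1+T)}\le\tfrac12 .
\]
So $T$ is admissible. Since $p^\ed-p=q$ and $u^\ed-u=v-\epsilon\nabla\phi$, the bound
\eqref{eq:small} follows from \eqref{eq:ap1} after enlarging $K$. \qed

\subsection{Proof of Corollary~\ref{cor:small}}

With $C$ depending only on $C_0$ and $(p,u)$, the hypotheses give
\begin{alignat*}{3}
  &\text{(a)}\qquad & A_1&\le C\sigma^{1/2}, & A_2&\le C\sigma^{(1-a)/2};\\
  &\text{(b)} & A_1&\le C\sigma^{1/2-a/4},\qquad & A_2&\le C\sigma^{(1-a)/2};\\
  &\text{(c)} & A_1&\le C\sigma, & A_2&\le C\sigma^{-a}.
\end{alignat*}
In case (b) we used the interpolation inequality in \eqref{eq:norms}. In that case we also have
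$A_0\le C\sigma^{1/2}+\sqrt\delta A_1\le C\sigma^{1/2}$.

In every case $A_1A_2\le C\sigma^\kappa$ with $\kappa>0$, so Theorem~\ref{thm:small} applies for
small $\sigma$. The error bounds are instances of \eqref{eq:small}. The $L^\infty$ bound follows
from \eqref{eq:agmon} and \eqref{eq:small}, which give
$\|u^\ed-u\|_{L^\infty}^2\le Ce^{2K(1+T)}A_1A_2$.
If $T_0=\infty$, choose $T=\kappa|\log\sigma|/(2K)$. Then
$e^{-K(1+T)}=e^{-K}\sigma^{\kappa/2}\ge C\sigma^\kappa$ for small $\sigma$, and
Theorem~\ref{thm:small} gives \eqref{eq:life}. \qed

\section{Initial velocity perturbations of order one}\label{sec:large}

\subsection{Proof of Theorem~\ref{thm:large}}

Now $C$ depends only on $M$, $T$ and $(p,u)$. Fix an admissible $\tau$ and work on $[0,\tau]$.
Recall that $\sigma\le A_1\le B\le M$.

\textbf{Step I: the third equation.} By \eqref{eq:ap1}, $\|v\|_1\le CB\le C$. Hence
\eqref{eq:Gest} and Young's inequality give
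\begin{equation}\label{eq:G1}
  \|G\|_1\le CB+C\|v\|_1^{1/2}\|v\|_2^{1/2}\le CB+\tfrac12\|v\|_2 .
\end{equation}
Insert $\nabla v=G-V-\delta\partial_tV$ into $\|v\|_2\le\|v\|_1+\|\nabla v\|_1$ and absorb
$\frac12\|v\|_2$. At each time we obtain
\begin{equation}\label{eq:key}
  \|v\|_2\le C\big(B+\|V\|_1+\delta\|\partial_tV\|_1\big).
\end{equation}

\textbf{Step II: the time derivative.} At $t=0$, equations \eqref{eq:lin} and \eqref{eq:G} give
\[
  \sqrt\epsilon\,\partial_tq=-\frac{\dive w}{\sqrt\epsilon}-\sqrt\epsilon\,\partial_tp,\qquad
  \partial_tv=-\nabla\pi-\dive\Pi+\epsilon\nabla\partial_t\phi,\qquad
  \delta\partial_tV=G-V-\nabla v .
\]
From the definition of $B$, the bound \eqref{eq:G1} and $\sqrt{\epsilon\delta}\le\sigma\le B$,
it follows that
\begin{equation}\label{eq:init}
  \sqrt\epsilon\,\|\partial_tq(0)\|_*+\|\partial_tv(0)\|_*+\delta\|\partial_tV(0)\|_1
  \le C\delta^{-1/2}B .
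\end{equation}
The triple $\partial_tW$ solves \eqref{eq:lin} with source $\partial_tG$. Put
\[
  Z_0=\epsilon\|\partial_tq\|_0^2+\|\partial_tv\|_0^2,\qquad
  Z_1=|\partial_tW|_1^2+\int_0^t\|\partial_tV\|_1^2\,ds .
\]
Apply \eqref{eq:L} to estimate $Z_0$ and \eqref{eq:E} to estimate $Z_1$. By \eqref{eq:init}, the
initial terms are at most $C\delta^{-1}B^2$ and $C\delta^{-2}B^2$, respectively. With
\eqref{eq:Gtest} and $\|v\|_1+\sigma\le CB$, we find
\[
  Z_k(t)\le C\delta^{-1-k}B^2+C\int_0^t(1+m^2)Z_k\,ds,\qquad k=0,1.
\]
Since $\Lambda(\tau)\le1$, Gronwall's inequality yields
\begin{equation}\label{eq:Z}
  \delta Z_0+\delta^2Z_1\le CB^2 .
\end{equation}

\textbf{Step III: conclusion.} Square \eqref{eq:key}, and use \eqref{eq:ap2} for $V$ and
\eqref{eq:Z} for $\partial_tV$. This gives
\begin{equation}\label{eq:H2}
  \sup_{[0,\tau]}\,\delta\|v\|_2^2+\int_0^\tau\|v\|_2^2\,dt\le CB^2 .
\end{equation}
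By \eqref{eq:norms}, the bound \eqref{eq:ap1} with $k=0$, and H\"older's inequality,
\[
  \Lambda(\tau)\le\int_0^\tau\|v\|_0^{1/2}\|v\|_2^{3/2}\,dt\le CA_0^{1/2}B^{3/2}\le C\eta^{1/2}.
\]
The constant does not depend on $\tau$ or $\eta$. Choose $\eta$ so that $C\eta^{1/2}\le1/2$.
By Proposition~\ref{prop:apriori}, $T$ is admissible, so all the estimates above hold on $[0,T]$.

As $u^\ed-u=v-\epsilon\nabla\phi$, the bounds for $u^\ed-u$ in \eqref{eq:large0} and
\eqref{eq:large1} follow from \eqref{eq:ap1} and \eqref{eq:H2}. Finally,
$\dive u^\ed=-\epsilon(\partial_tq+\partial_tp)$, so \eqref{eq:Z} gives
\[
  \sqrt{\delta/\epsilon}\,\|\dive u^\ed\|_*
  \le\sqrt{\delta Z_0}+\sqrt{\delta^2Z_1}+C\sqrt{\epsilon\delta}\le CB .
\]
This proves the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:large}}

Here $C$ depends only on $C_0$ and $(p,u)$. In all three cases $0\le\theta\le1/2$, $\gamma>0$ and
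$\theta\le\gamma\le\theta+1$. Recall that $\dive w=\dive u_0^\ed$ and $\epsilon\le C_0\delta$.
The identity $\|\nabla w\|_k^2=\|\curl w\|_k^2+\|\dive w\|_k^2$ and
\eqref{eq:h1}--\eqref{eq:h3} give
\[
  \|w\|_1+\sqrt\delta\,\|w\|_2+\sqrt{\delta/\epsilon}\,\|\dive w\|_*\le C\delta^{\theta/2}.
\]
Since $\delta^{\theta-1}\ge1$, hypothesis \eqref{eq:h4} gives
\[
  \sqrt\delta\,\big(\|\pi\|_1+\|\Pi\|_1+\|\nabla\pi+\dive\Pi\|_*\big)\le C\delta^{\theta/2}.
\]
Therefore $B\le C\delta^{\theta/2}\le C$.

For $A_0$, note that $\delta\|\Pi\|_1+\sigma\le C\delta^{(\theta+1)/2}\le C\delta^{\gamma/2}$.
We also have $\epsilon\|\pi\|_0^2\le C\delta^\gamma$. In cases (i) and (ii) this follows from
$\|\pi\|_0^2\le C\delta^{-1/2}$ and the bound on $\epsilon$. In case (iii) it follows from the
additional hypothesis. Hence $A_0\le C\delta^{\gamma/2}$, which tends to zero with $\delta$.
Theorem~\ref{thm:large} applies for small $\delta$, and \eqref{eq:large0} and \eqref{eq:large1}
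give the three stated bounds. \qed

\section{Conclusions}\label{sec:concl}

The convergence theorems of \cite{HRZ} all reduce to the smallness of
$\int_0^T\|v\|_{H^1}\|v\|_{H^2}\,dt$. For perturbations of vanishing amplitude, the integrand is
small at every time. For perturbations of order one, the integral is small because the relaxation
equation turns the dissipation of $V$ and $\partial_tV$ into dissipation of $\nabla v$. In the
second regime we make no claim about convergence of the pressure, which can fail under the
two-dimensional hypotheses of \cite{HRZ}; see \cite{WL1}.

\end{document}
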